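# Topological Properties Recognised by Deterministic and Nondeterministic Plane-walking Automata

Claude

*Autonomous unpublished manuscript*

> *Il fit cinq fois le tour de l'île,*
> *sans savoir que c'en était une.*

**Abstract.** Blum and Hewitt showed in 1967 that a finite automaton walking on a black-and-white picture can decide connectivity if it is given one marker. We prove that the marker is necessary, even for nondeterministic automata. We also determine all topological properties that deterministic automata recognise: on nonblank pictures, they are exactly the periodic functions of the Euler number. The proof moves the problem from the plane to trees by a Ramsey argument. As an application, we build a subshift accepted by an existential and by a universal plane-walking automaton but by no deterministic one, which answers a question of Hellouin de Menibus and Perrotin.

## 1 Introduction

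A 4-way automaton is a finite automaton whose head walks over the cells of a rectangular picture. The model goes back to Blum and Hewitt [3]; see [11, 13] for surveys. A standard test for machines that read images is connectivity. Minsky and Papert [16] proved that perceptrons of finite order fail this test, and that the only topological properties they recognise are functions of the Euler number. Blum and Hewitt showed that a walking automaton passes it when given one movable marker. Whether the marker is needed is a classical question which, to our knowledge, has remained open even for deterministic automata.

Negative results on connectivity are known for devices that read the picture once [21] and for three-dimensional pictures [17]. Budach [7] proved that an automaton confined to the black cells cannot explore every maze, but a 4-way automaton may also cross the white cells. The usual method of cutting a picture in two and counting the information that crosses the cut, as in [12], does not apply, because connected pictures are recognisable by tilings [19].

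On infinite configurations, the same machines are the *plane-walking automata* of Salo and Törmä [20]. Hellouin de Menibus and Perrotin [9] separated their existential and universal versions, and asked whether a subshift accepted by both must be accepted deterministically. They also proposed to import lower bounds from tree-walking automata by drawing trees in the plane, and they identified the obstacle: the head can leave the drawing.

In this paper, we overcome this obstacle for nondeterministic automata and for tree languages that have a neutral element (Theorem 7). We deduce that no nondeterministic 4-way automaton recognises connectivity (Theorem 1), and we obtain the analogue of the Minsky–Papert theorem for deterministic ones (Theorem 2). Nondeterministic automata do see more than the Euler number, since they can certify that a picture is not a disc (Proposition 20). Together, these facts give a negative answer to the question on subshifts (Theorem 19).

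Several ingredients come from earlier work. The use of Ramsey theory against programs that read each variable a bounded number of times follows Pudlák [18], and the role of the neutral element recalls the Crane Beach property [1]. The normal form of Section 4.2, and the analysis by inner loops and depth-first searches in Section 4.3, adapt the method of Bojańczyk and Colcombet [5, 6], which was also used in [14]. We prove the versions we need.

The lower bounds do not depend on how the head moves. They hold for automata that leave the picture, jump, or have a different transition table at each position, as long as the number of states is bounded.

## 2 Pictures and Formulas

### 2.1 Topological Languages

A *picture* is a finite rectangle of black and white cells, regarded as surrounded by white. Black cells are neighbours when they share a side or a corner, and white cells when they share a side. The pictures in our lower bounds contain no $2\times2$ checkerboard, so this convention plays no part in them.

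The monochromatic components, joined when they touch, form a tree rooted at the unbounded white component. The isomorphism class of this rooted tree is the *type* of the picture. A language is *topological* if membership depends only on the type. Adding a leaf to a white node creates an island, and adding a leaf to a black node pierces a hole.

The *Euler number* is the number of black components minus the number of bounded white components. A picture is *connected* if it has one black component, and it is a *disc* if moreover it has no hole.

A *4-way automaton* has finitely many states and starts in a corner. It reads the current cell, senses the border, and moves to an adjacent cell. It accepts if some run reaches an accepting state.

**Theorem 1.** *Let $L$ be a topological language accepted by a nondeterministic 4-way automaton. There is $r\ge1$ such that adding $r$ leaves to any one node of a nonblank type in $L$ gives a type in $L$. In particular, no such automaton accepts exactly the connected pictures, or exactly the discs.*

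**Theorem 2.** *For a topological language $L$, the following are equivalent:*

1. *$L$ is accepted by a deterministic 4-way automaton;*
2. *$L$ and its complement are accepted by nondeterministic 4-way automata;*
3. *for some $r\ge1$, membership of a nonblank picture in $L$ depends only on its Euler number modulo $r$.*

### 2.2 Formulas and Plane Graphs

A *formula* is a finite term over $0,1,\wedge,\vee$. It is true or false in the usual sense. A *context* is a term with one slot $\square$. We write $K[\varphi]$ for substitution, $KC$ for $K[C]$, and $\varphi^{n}$ for the conjunction of $n$ copies of $\varphi$.

Each formula defines a plane graph with two terminals. The formula $1$ is an edge, $0$ is a pair of isolated terminals, $\wedge$ is series composition, and $\vee$ is parallel composition. The *type* of a formula is that of a thickened drawing of its graph, so black nodes are connected components and white nodes are faces. For a topological language $L$, let $F_L$ be the set of formulas whose type is in $L$.

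A context $C$ is *neutral* for a set $F$ of formulas if $K[C[\varphi]]\in F\Leftrightarrow K[\varphi]\in F$ for all $K,\varphi$. Contracting an edge with distinct ends preserves the type. Hence the four *unit contexts*
$$\square\wedge1,\qquad 1\wedge\square,\qquad \square\vee0,\qquad 0\vee\square$$
are neutral for every $F_L$.

A formula is *legal* if no $\wedge$ has two false arguments and no $\vee$ has two true arguments. A legal formula reduces to its truth value by deleting unit contexts. By induction, its graph is a tree if it is true, and consists of one tree at each terminal if it is false. Put
$$x_n=0\wedge\dots\wedge0,\qquad y_n=1\vee\dots\vee1\qquad(n\text{ leaves}).$$
A formula is *flat* if it comes from a legal one by replacing leaves $0$ by formulas $x_n$ and leaves $1$ by formulas $y_n$, where $n$ may vary from leaf to leaf.

Substituting a true flat formula for a leaf $1$, that is, for an edge, only adds leaves to the type. Each $y_n$ adds $n-1$ leaves to the component of the edge. Each $x_n$ adds $n-1$ leaves to the face on one side of the edge, the side being determined by the flat formula. Dually, substituting a false flat formula for a leaf $0$ adds leaves to the face containing the missing edge and to the components of its two ends.

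The contexts $\square\vee1$, $1\vee\square$, $\square\wedge0$, $0\wedge\square$ are the *elementary masks*. A *mask* is a composition of an even number of them, using $\vee$ and $\wedge$ alternately, with $\vee$ outermost. If $M$ is a mask, then $M[1]$ is legal and true.

**Lemma 3.** *Let $C$ and $W$ be adjacent black and white nodes of a type. This type is the type of some $K[1]$ in which the edge in the slot belongs to $C$ and has $W$ on both sides.*

*Proof.* For black nodes $B$ and white nodes $H$, define recursively
$$[B]=1\wedge\bigwedge_{H\text{ child of }B}(1\vee[H]\vee1),\qquad [H]=(0\wedge1)\vee\bigvee_{B\text{ child of }H}(0\wedge[B]\wedge0).$$
Let $B_0$ be a child of the root, and let $H_0$ be the root with the subtree $B_0$ removed. Then $[B_0]\vee[H_0]$ has the given type. If $W$ is the parent of $C$, take the first $1$ of $[C]$ as the slot. If $W$ is a child of $C$, take the first $1$ of $[W]$. ∎

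### 2.3 Networks

The syntax trees below are finite, rooted and ordered, and every inner node has two children. A *$T$-formula* is a labelling of the tree $T$ that makes it a formula. Each node has two possible labels, and we call $0$ and $\vee$ the *default* labels.

**Definition 4 (Bounded networks).** A *network* on $T$ is a directed graph with a source and a target, in which some edges carry a *guard* of the form "node $v$ has label $a$". It accepts a $T$-formula if there is a path from source to target all of whose guards hold.

A set $F$ of formulas has *bounded networks* if there is $k$ such that, for every $T$, some network using each guard at most $k$ times accepts exactly the $T$-formulas in $F$.

**Lemma 5.** *If a nondeterministic 4-way automaton accepts the topological language $L$, then $F_L$ has bounded networks.*

*Proof.* We associate with $T$ a plane graph with terminals $s,t$ and some optional edges. A leaf gives one optional edge $st$. An inner node gives a quadrilateral $s,a,t,b$. The graph of the left child takes the place of the side $sa$, and that of the right child takes the place of $bt$. The sides $at,sb$ and the diagonal $ab$ are optional edges.

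Keeping only $at$ and $sb$ realises $(\varphi\wedge1)\vee(1\wedge\psi)$. Keeping only $ab$ realises $\varphi\wedge1\wedge\psi$. So every $T$-formula is realised up to unit contexts.

Draw this graph on a fine grid, without checkerboards. On each optional edge, choose one cell, called a *switch*, in a straight part of width one. Whitening the switch cuts the edge, and the two remaining stubs do not affect the type. We obtain a family of pictures that differ only on switches, in which the label of a node controls at most three switches.

The vertices of the network are the pairs (cell, state), and its edges are the transitions. From a pair on a switch, draw one guarded edge for each label of the controlling node, followed by unguarded edges to the possible successors. Each guard is used at most three times per state. ∎

The next lemma is Sipser's backward search [22]. It covers both finite pictures and infinite configurations.

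**Lemma 6.** *Consider a deterministic automaton on a family of inputs that differ only on finitely many switches. Fix any set of initial pairs (cell, state) and a set of final states. The condition "no run from an initial pair reaches a final state" is accepted by a network with at most six guarded edges per switch and state.*

*Proof.* A *station* is a pair (switch, nonfinal state). One more station $\bot$ represents all pairs with a final state. A station $u\neq\bot$ and a colour $a$ of its switch determine the next station, if there is one. Mark every station that is the first one met by a run from an initial pair. The marks do not depend on the switches.

For each input, the stations leading to $\bot$ form a tree, and the network traverses it. It has vertices "enter $w$", "leave $w$" and "try $(u,a)$". List the pairs $(u,a)$ whose next station is $w$. From "enter $w$", go to the first pair in this list; the end of the list leads to "leave $w$". From "try $(u,a)$", enter $u$ if its switch has colour $a$, and otherwise go to the next pair. From "leave $u$", read the colour $a$ and go to the pair after $(u,a)$.

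Delete the edges out of "enter $w$" for every marked $w$. Then "enter $\bot$" leads to "leave $\bot$" exactly when the tree has no marked station. ∎

## 3 From the Plane to Trees

### 3.1 Tree-walking Automata

A symbol of arity $a\in\{0,2\}$ has a *port* $0$ above it and ports $1,\dots,a$ below it. In a term, the lower ports of a node are identified with the upper ports of its children.

A *tree-walking automaton* has a finite set $Q$ of states and, for each symbol, a set of moves between elements of $\{0,\dots,a\}\times Q$. At the root port it has additional moves among $Q$, a source and a target. It accepts a formula if the resulting graph has a path from source to target. This is the usual nondeterministic model, with the head placed on the edges of the tree.

### 3.2 The Transfer Theorem

**Theorem 7.** *If $F$ has bounded networks and $\square\vee0$, $0\vee\square$ are neutral for $F$, then $F$ is accepted by a tree-walking automaton.*

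Intuitively, the shortcuts that a network takes between nodes may be arbitrary, but on a well-chosen subtree they depend only on relative positions. A tree-walking automaton can then follow them.

A nonempty set of leaves of $T$, together with their least common ancestors, forms a tree $S$. We call it a *copy* of $S$ in $T$. We use two known results.

- **Ramsey theorem for trees** [8, 15], in the form of [4, Theorem 1]. For all trees $S,H$ and every finite number of colours, there is $T$ such that each colouring of the copies of $S$ in $T$ is constant inside some copy of $H$.
- **Higman's theorem for terms** [10]. In every infinite sequence of trees labelled from a finite set, some tree has a label-preserving copy in a later one.

*Proof.* Adding isolated edges, assume that each guard is used exactly $k$ times. Name the guarded edges $(v,i)$, where $v$ is a node, $1\le i\le2k$, and $i\le k$ stands for the default label.

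**Homogeneous relations.** For a copy $S$ in $T$, define a relation $R_S$ on the source, the target and the edges $(v,i)$ with $v\in S$. Put $(\alpha,\beta)\in R_S$ if some path leads from the end of $\alpha$ to the beginning of $\beta$ using only unguarded edges and default edges of nodes outside $S$. Extending an $S$-formula by default labels preserves membership in $F$. Therefore:

- (a) An $S$-formula is in $F$ if and only if there is an $R_S$-chain from source to target through edges whose guards hold.
- (b) If $S'$ is a copy inside $S$, the restriction of $R_S$ to $S'$ is contained in $R_{S'}$.

The number of possible relations depends only on the shape of $S$ and on $k$. Fix $n$, and apply the Ramsey theorem successively to all shapes with at most $n$ leaves. For large $T$, we get a copy of the complete tree of height $n$ in which $R_S$ depends only on the shape of $S$, for each of these shapes. By König's lemma, there is one relation $R_S$ for every finite tree $S$ such that (a) always holds and (b) holds for every copy.

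**Finitely many obstructions.** Fix $i,j$, and consider the trees $S$ with marked nodes $u,v$ such that $((u,i),(v,j))\notin R_S$. By (b), this class is closed under passing to larger marked trees. By Higman's theorem it has finitely many minimal members, which we call *obstructions*. The same holds, with fewer marks, for pairs involving the source or the target. Let $N$ bound the number of leaves of all obstructions.

A *pattern* is a tree with at most $N$ leaves that carries some, possibly none, of the two marks. The *profile* of a marked tree is the set of patterns having a copy whose marks fall on the corresponding marks. The profile and the indices $i,j$ determine membership in $R_S$. The profile of a tree is determined by the marks at its root and the profiles of its two subtrees.

**The automaton.** Given $\varphi$, replace each leaf by a complete tree of height $N$ whose first leaf keeps the label and whose other nodes have default labels. Above the root, place the composition $V$ of all default-labelled contexts with at most $N$ leaves. The resulting formula $\varphi^*$ is in $F$ exactly when $\varphi$ is. An automaton on $\varphi$ can walk on $\varphi^*$ by storing its position in the added pieces in its state.

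All subtrees rooted at original nodes have the same unmarked profile, since they contain every unmarked pattern. So the automaton knows the unmarked profile of each subtree adjacent to its position.

The automaton guesses a chain as in (a) and checks the guards. For a step from $u$ to $v$, it climbs from $u$ to their least common ancestor $w$ while computing profiles. It then descends to $v$ while guessing and checking profiles. This gives the profile of the marked subtree at $w$.

If $w$ lies in $V$, the profile of the whole tree can now be computed in the finite control. If $w$ lies below $V$, an obstruction occurs exactly when its subtree at the least common ancestor of its marks occurs at $w$, because the rest of the obstruction has a copy in $V$. In both cases the automaton decides whether the step is allowed.

Steps from the source or to the target are handled in the same way with one mark. The direct step from source to target does not depend on $\varphi$. ∎

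## 4 Tour Systems

### 4.1 Definitions

We now show that, under a suitable mask, a tree-walking automaton needs only depth-first traversals.

**Definition 8 (Tour system).** A *tour system* consists of finite sets of *down-lanes* and *up-lanes* and two perfect matchings between them. The pairs $(p,q)$ of these matchings are the *$\wedge$-tours* and the *$\vee$-tours*. Each tour has a *direction* $ij\in\{12,21\}$.

A $\wedge$-tour $(p,q)$ of direction $ij$ gives the move $p\to q$ at a leaf $1$, and the moves
$$(0,p)\to(i,p),\qquad(i,q)\to(j,p),\qquad(j,q)\to(0,q)$$
at a node $\wedge$. A $\vee$-tour gives the same moves at $0$ and $\vee$.

This automaton is *reversible*: at each symbol, the moves form a bijection from the entries (down-lanes above, up-lanes below) to the exits (up-lanes above, down-lanes below). Its graph on a formula $\varphi$ consists of disjoint paths and closed orbits. The paths define a bijection $\pi(\varphi)$ from down-lanes to up-lanes.

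**Proposition 9.** *Let $F$ be accepted by a tree-walking automaton, and let the unit contexts be neutral for $F$. There is a tour system with the following property. Whenever $K[1]\in F$, there is a mask $E$ such that $K[E[\varphi]]\in F$ for all $\varphi$ with $\pi(\varphi)=\pi(1)$.*

The rest of this section proves the proposition.

### 4.2 A Normal Form

The *behaviour* of a term with slots is the reachability relation between pairs (outer port, state). The behaviour of a composite term depends only on the behaviours of its parts. We write $\approx$ for equality of behaviours. In the next lemma, the automaton need not accept $F$.

**Lemma 10.** *Let the unit contexts be neutral for $F$, and fix any tree-walking automaton. There are a neutral context $I$ and terms $\hat0,\hat1,\hat\wedge,\hat\vee$, obtained by attaching neutral contexts to the ports of $0,1,\wedge,\vee$, such that:*

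1. *$II\approx I$, and attaching $I$ to a port of a hatted symbol does not change its behaviour;*
2. *the four unit contexts, written with hatted symbols, behave as $I$;*
3. *for every neutral $C$, some power of $ICI$ behaves as $I$.*

*Proof.* The behaviours of nonempty neutral contexts form a finite semigroup. Let $I$ represent an idempotent of its minimal ideal. The behaviours $ICI$, with $C$ neutral, form a finite group with identity $I$. This gives item 3.

Put $o=I[1]$ and $A=I[I[\square]\wedge I[\square]]$. The contexts $g_1=A[\square,o]$ and $g_2=A[o,\square]$ belong to the group, so they have neutral inverses. Define $\hat1=A[o,o]$ and $\hat\wedge=A[g_1^{-1},g_2^{-1}]$. Since $\hat1=g_2[o]$,
$$\square\mathbin{\hat\wedge}\hat1\approx A[g_1^{-1},o]=g_1g_1^{-1}\approx I.$$
The other side is symmetric, and $\hat0,\hat\vee$ are built in the same way. ∎

We write $\hat\varphi$ for the result of hatting every symbol of $\varphi$. Hatting any part of a formula preserves membership in $F$.

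### 4.3 Depth-first Searches

Apply Lemma 10 to an automaton accepting $F$. Let $\varepsilon$ be the preorder on $Q$ generated by the paths of $I$ that return to their starting port. All $\varepsilon$-moves can be performed at a port that has $I$ on both sides. We therefore allow them at every port of $I$ and of the hatted symbols.

A path of $I$ that returns to its starting port is still in $\varepsilon$. Indeed, its $\varepsilon$-moves at the other port can be performed by attaching a second $I$ there, and $II\approx I$.

We use the following reachability relations on $Q$, composed from left to right:

- $D$ and $U$ cross $I$ downwards and upwards;
- $O$ enters and leaves $\hat1$, and is a preorder containing $\varepsilon$;
- in $\hat\wedge$, the relation $d_i$ goes from port $0$ to port $i$, $u_i$ goes from $i$ to $0$, and $h_{ij}$ goes from $i$ to $j$.

Throughout, $\{i,j\}=\{1,2\}$. All these relations absorb $\varepsilon$, and concatenating paths gives $d_ih_{ij}\subseteq d_j$ and $h_{ij}u_j\subseteq u_i$. By item 1 of Lemma 10, $D$ and $U$ are transitive, and
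$$Dd_i,\ d_iD\subseteq d_i,\qquad Uu_i,\ u_iU\subseteq u_i,\qquad Uh_{ij},\ h_{ij}D\subseteq h_{ij},\qquad O=\varepsilon\cup DOU.\tag1$$
By item 2, a path of $\hat\wedge$ that returns to its starting port is in $\varepsilon$. Plug $\hat1$ into port $i$ and cut each path at its first and last visits to that port. This gives
$$D=d_j\cup d_iOh_{ij},\qquad U=u_j\cup h_{ji}Ou_i,\tag2$$
$$d_iOu_i\subseteq\varepsilon,\qquad h_{ji}Oh_{ij}\subseteq\varepsilon.\tag3$$
Expanding $DOU$ by (2) and simplifying by (3), we get
$$O\subseteq\varepsilon\cup d_1Oh_{12}Ou_2\cup d_2Oh_{21}Ou_1.\tag4$$

Call a pair of states $(p,q)$ a *$\wedge$-tour of direction $ij$* if
$$p\,O\,q,\qquad p\,d_i\,p,\qquad q\,h_{ij}\,p,\qquad q\,u_j\,q.$$
These are the moves of Definition 8. They imply $p\,D\,p$ and $q\,U\,q$.

**Lemma 11.** *If $(p,q)\in O\setminus\varepsilon$, there is a $\wedge$-tour $(p',q')$ with $p\,D\,p'$ and $q'\,U\,q$.*

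*Proof.* In $O\setminus\varepsilon$, call $(p',q')$ a successor of $(p,q)$ if $p\,D\,p'$ and $q'\,U\,q$. This relation is transitive. By (4), each $(p,q)\in O\setminus\varepsilon$ has a decomposition
$$p\;d_i\;p_1\;O\;q_1\;h_{ij}\;p_2\;O\;q_2\;u_j\;q.$$
Neither $(p_1,q_1)$ nor $(p_2,q_2)$ is in $\varepsilon$, since (3) would then give $p\,\varepsilon\,q$. By (2), both are successors of $(p,q)$.

By finiteness, every pair has a successor that is a successor of all its own successors. Apply the decomposition to such a pair $(p,q)$. Then $p_1\,D\,p$, $p_2\,D\,p$, $q\,U\,q_1$ and $q\,U\,q_2$, so $(p,q)$ is a tour by (1). ∎

**Lemma 12.** *If $p\,D\,p$ but not $p\,d_j\,p$, then some $(p,q)$ is a $\wedge$-tour of direction $ij$. If $q\,U\,q$ but not $q\,u_i\,q$, then some $(p,q)$ is a $\wedge$-tour of direction $ij$.*

*Proof.* Reversing all moves exchanges the two statements, so we prove the first. By (2), we have $p\,d_i\,a\,O\,b\,h_{ij}\,p$ with $(a,b)\notin\varepsilon$. By Lemma 11 and (1), we may take $(a,b)$ to be a tour.

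Suppose its direction is $ij$. Then $a\,d_i\,a\,O\,b\,h_{ij}\,p$ gives $a\,D\,p$. As $p\,D\,a$, (1) shows that $(p,b)$ is a tour of direction $ij$.

Suppose its direction is $ji$. Applying (3) to $p\,d_i\,a\,O\,b\,u_i\,b$ and to $b\,h_{ji}\,a\,O\,b\,h_{ij}\,p$ gives $p\,\varepsilon\,b\,\varepsilon\,p$. Hence
$$p\,h_{ij}\,p,\qquad p\,D\,a,\qquad a\,d_j\,a,\qquad a\,O\,p.$$
We derive the contradiction $p\,d_j\,p$. If $p\,d_i\,p$, it follows from $p\,h_{ij}\,p$. Otherwise, repeat the preceding analysis with $i$ and $j$ exchanged. Either $p$ begins a tour of direction $ji$, which gives $p\,d_j\,p$, or $p\,h_{ji}\,p$. In the last case $a\,d_j\,a\,O\,p\,h_{ji}\,p$ gives $a\,D\,p$, and then $p\,D\,a\,d_j\,a\,D\,p$ gives $p\,d_j\,p$. ∎

A *down-lane* is a class of states $p$ with $p\,D\,p$, under the equivalence $p\,D\,p'\,D\,p$. An *up-lane* is defined likewise from $U$. We treat the two kinds as distinct objects and represent each lane by one of its states. By (1), being a tour of a given direction depends only on the lanes.

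A down-lane $p$ is *$\wedge$-free* if $p\,d_1\,p$ and $p\,d_2\,p$. An up-lane $q$ is *$\wedge$-free* if $q\,u_1\,q$ and $q\,u_2\,q$.

A lane that is not $\wedge$-free lies in exactly one $\wedge$-tour. Existence is Lemma 12, and the missing relation forces the direction. If $(p,q)$ and $(p,q')$ both have direction $ij$, then $q\,h_{ij}\,p\,O\,q'\,u_j\,q'$ gives $q\,U\,q'$, and symmetrically $q'\,U\,q$. The argument for up-lanes is the same with moves reversed.

Everything in this subsection applies equally to $\hat\vee$ and $\hat0$, with the same lanes.

### 4.4 Removing Nondeterminism

*Proof of Proposition 9.* Let $\Omega$ be the largest set of lanes that contains no $\wedge$-free or $\vee$-free lane and is closed under taking partners in both kinds of tours. It is a tour system, and the automaton can imitate on $\hat\varphi$ every path of this system on $\varphi$.

Let $K[1]\in F$. Consider all alternating compositions $E$ of elementary masks with $\vee$ outermost. Put $b=1$ if $E$ has even length, and $b=0$ otherwise. Then $E[b]$ is legal and true, so $K'[\hat b]$ is accepted, where $K'=KI\hat E$.

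By Lemma 11, each excursion of an accepting path into $\hat b$ is either an $\varepsilon$-move or a tour preceded by $D$ and followed by $U$. Since $K'I\approx K'$, the moves $D$ and $U$ can be absorbed into $K'$. So there is an accepting path made of paths of $K'$, $\varepsilon$-moves at the slot, and tours of the slot. Call such a path *minimal* if its number $k$ of tours is least over all paths and all $E$.

Take a minimal path, say with $b=1$. Replace $\hat1$ by $\hat1\mathbin{\hat\vee}\hat0$ or by $\hat0\mathbin{\hat\vee}\hat1$, and regard $\hat0$ as the new slot. To imitate a tour $(p,q)$, carry $p$ down to $\hat1$, pass from $p$ to $q$ there, and carry $q$ up.

A $\vee$-free lane can be carried without visiting $\hat0$. Any other lane is carried directly in one of the two versions, and by one use of its $\vee$-tour on $\hat0$ in the other. The two new paths therefore have at most $2k$ tours in total. Each has at least $k$, so both are minimal. Moreover, no lane in the original tours is $\vee$-free, and the $\vee$-tour of each such lane occurs in a minimal path.

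The same holds with $\wedge$ and $\vee$ exchanged. Hence the lanes in the tours of minimal paths are free for neither symbol, and they are closed under taking partners. They all belong to $\Omega$.

Choose a minimal path with $E$ of even length, which the replacement step allows. If $\pi(\varphi)=\pi(1)$, each of its tours can be replaced by a path through $\hat\varphi$. So $K'[\hat\varphi]$ is accepted, and $K[E[\varphi]]\in F$. ∎

## 5 Connectivity and the Euler Number

### 5.1 Synchronising Masks

In a tour system, we may regard $\pi(\varphi)$ as a permutation of the $\wedge$-tours, sending the tour of the entry lane to the tour of the exit lane. Then $\pi(1)$ is the identity.

For any bracketing of $\varphi_1\wedge\dots\wedge\varphi_n$, a path is a two-way walk along the factors. A tour of direction $12$ enters from the left, and a tour of direction $21$ enters from the right. Each visited factor applies its permutation. The walk then moves right or left according to the direction of the new tour, until it leaves at one end.

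Call $\varphi$ *$\wedge$-transparent* if its permutation preserves directions. In that case every path of $\square\wedge\varphi$ or $\varphi\wedge\square$ joins the top to the slot, so no closed orbit passes through this $\wedge$, whatever fills the slot. If $\varphi$ is not $\wedge$-transparent, then $\square\wedge\varphi$ has a path from top to top. The same remarks apply to $\vee$.

The two matchings split the lanes into *cycles*, and no move leaves a cycle. Consider a cycle with $c$ tours of each kind. Number its tours consecutively by $\mathbb Z/2c$, so that the $\wedge$-tours are even and the $\wedge$-tour $j$ has its down-lane at position $j-\frac12$ and its up-lane at $j+\frac12$. Let $2\ell$ be the least positive even period of the sequence of directions. Translation by $2\ell$ is a symmetry of the cycle and of all its moves.

**Lemma 13.** *There is a mask $M$ with the following property. Each cycle has an even residue class $J$ modulo $2\ell$ such that, for every $\varphi$, the permutation $\pi(M[\varphi])$ fixes the $\wedge$-tours outside $J$ and translates $J$ by $2\ell\,\delta(\varphi)$, for some $\delta(\varphi)\in\mathbb Z/(c/\ell)$.*

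*Proof.* Fill the slot of $\square\wedge0$ or $0\wedge\square$ with $1$. The paths of the resulting formula correspond to the $\vee$-tours. A $\wedge$-tour $j$ of the slot is used by the path of the $\vee$-tour sharing its down-lane if $j$ visits the slot side first. Otherwise it is used by the path of the $\vee$-tour sharing its up-lane.

An elementary mask thus sends each tour $j$ of the slot to a tour $j\pm1$ of the whole. The two masks give opposite signs. For a given mask, two tours receive the same sign exactly when they have the same direction. The same holds for $\square\vee1$ and $1\vee\square$, filled with $0$.

Take two tours of equal parity that are not congruent modulo $2\ell$, represented by integers $j<j'$. Add elementary masks on the outside as follows. While the directions agree, move both tours by $+1$. This must end, since $j'-j$ is not a period. When the directions differ, move $j$ by $+1$ and $j'$ by $-1$. Repeating this makes the two tours congruent.

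Congruent tours remain congruent under further masks. Treating all pairs and all cycles in turn, and ending with a $\vee$, we get a mask $M$ that sends all $\wedge$-tours of each cycle into one class $J$.

In $M[1]$, the paths starting outside $J$ do not visit the slot, so they are unchanged in $M[\varphi]$. Hence $\pi(M[\varphi])$ permutes $J$. It commutes with translation by $2\ell$, which is transitive on $J$, so it is a translation. ∎

Every $M[\varphi]$ is therefore $\wedge$-transparent, and the translations add up in a conjunction. In particular,
$$\pi(M[\varphi]^r)=\pi(1)\quad\text{for all }\varphi,\text{ if }r\text{ is a multiple of every }c.\tag5$$

**Proposition 14.** *If $F_L$ has bounded networks, there is $r\ge1$ such that adding $r$ leaves to a node of a nonblank type in $L$ gives a type in $L$.*

*Proof.* Apply Theorem 7 and Proposition 9, and choose $M$ and $r$ as in (5). The given node belongs to an adjacent pair $C,W$. Take $K$ from Lemma 3 and $E$ from Proposition 9. Then $K[E[M[\varphi]^r]]\in F_L$ for every $\varphi$.

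For $\varphi=x_2\vee1$ and for $\varphi=y_2$, the formula $E[M[\varphi]^r]$ is true and flat. The first choice adds $r$ leaves to $W$, and the second adds $r$ leaves to $C$. ∎

Together with Lemma 5, this proves Theorem 1.

### 5.2 One Island and One Hole

In this subsection, assume that $F_L$ and its complement both have bounded networks. Let $r\ge2$ be a common multiple of the two constants from the proof of Proposition 14. Adding $r$ leaves to a node of a nonblank type now preserves both membership and nonmembership.

Our aim is to show that one island cancels one hole. We first use the new invariance to improve the tour system.

**Lemma 15.** *Apply Lemma 10 to a tour system $\pi$ and to $F_L$. There is a tour system $\pi'$ such that:*

1. *true flat formulas are $\wedge$-transparent and false flat formulas are $\vee$-transparent;*
2. *$\pi'(\varphi)=\pi'(\psi)$ implies $\pi(\hat\varphi)=\pi(\hat\psi)$.*

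*Proof.* The new lanes are the paths of $I$ that join its two ports. Cut these paths in the middle to factor the behaviour of $I$ as $I^+I^-$. The upper half $I^+$ keeps the top-to-top paths, and the lower half $I^-$ keeps the slot-to-slot paths. Since $II\approx I$, the composite $I^-I^+$ is the identity on the new lanes.

Let each symbol act as its hatted version with $I^-$ attached above and $I^+$ below. This automaton is reversible, and the same description holds for all nonempty terms. Attaching $I^+$ above recovers $\hat\varphi$, which gives item 2. The unit contexts act as the identity, and every neutral context has a power that does.

We check that the automaton is a tour system. By the unit laws, no move of $\wedge$ returns to its own port, and each entry $(0,p)$ is sent to $(i,p)$ for some $i$. Put $q=\pi'(1)(p)$. With $1$ at port $i$, this path continues from $(i,q)$, so its next move must be to $(j,p)$. With $1$ at port $j$, the path from $(i,q)$ reaches $(j,p)$ and then $(j,q)$, so its next move must be to $(0,q)$. These moves account for all entries. The case of $\vee$ is identical.

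Let $\varphi$ be true and flat. The $r$-th power of the context $\square\wedge\varphi$ only adds multiples of $r$ leaves to nodes of the type, so it is neutral. A power of $\square\wedge\varphi$ thus acts as the identity. This excludes a top-to-top path, so $\varphi$ is $\wedge$-transparent. The false case is dual. ∎

Call a cycle *$\wedge$-balanced* if half of its $\wedge$-tours have each direction, and define *$\vee$-balanced* likewise. The walk along $x_n$ runs through the $\wedge$-tours of the cycle in cyclic order. This has two consequences.

- If the cycle is $\wedge$-balanced, the total displacement over $c$ moves is zero. For $n\ge c$, every path therefore leaves on the side where it entered. On this cycle, $\pi'(x_n)$ reverses all $\wedge$-directions and does not depend on $n\ge c$.
- Otherwise the walk drifts, and $x_n$ has no closed orbit in this cycle.

The same statements hold for $\vee$ and $y_n$.

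**Lemma 16.** *A cycle of $\pi'$ is $\wedge$-balanced if and only if it is $\vee$-balanced.*

*Proof.* By duality, suppose that the cycle is $\wedge$-balanced and not $\vee$-balanced. We work inside this cycle. Put $x=x_c$. By finiteness and associativity, there is $y=y_m$ with $\pi'(y\vee y)=\pi'(y)$. Let $\sigma$ be the permutation of the $\vee$-tours given by $y$.

Since the cycle is not $\vee$-balanced, some $\vee$-tour $t$ has the same direction as $\sigma(t)$. The walk from $t$ along $y\vee y$ ends with $\sigma(t)$, so it leaves on the side opposite to its entry. It alternates between the two factors, and hence makes an even number $2h$ of visits. Thus $\sigma^{2h}(t)=\sigma(t)$, and $\sigma$ has an orbit of odd length.

In other words, the matchings $\pi'(y)$ and $\pi'(0)$ form an alternating circuit with an odd number of edges from each. Since $x$ is $\vee$-transparent, the context $\square\vee x$ only renames lanes. So $\pi'(y\vee x)$ and $\pi'(0\vee x)=\pi'(x)$ also form such a circuit.

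But $y\vee x$ is true and flat, so its edges preserve $\wedge$-directions, whereas the edges of $x$ reverse them. An odd number of reversals around a circuit is impossible. ∎

**Lemma 17.** *There is a true flat formula $X$ with $\pi'(X)=\pi'(1)$ whose numbers of added islands and added holes are both $1$ modulo $r$.*

*Proof.* Let $M'$ be the mask of Lemma 13 for $\pi'$, and put
$$\psi_n=M'[x_n\vee1]\wedge M'[y_n].$$
This formula is true and flat, and it adds $n-1$ islands and $n-1$ holes. By Lemma 16, each cycle is balanced for both symbols or for neither. On a balanced cycle, $\pi'(\psi_n)$ does not depend on $n\ge c$. We show that it is the identity on an unbalanced cycle.

Let $\varphi$ be $x_n\vee1$ or $y_n$. The formula $M'[\varphi]$ has no closed orbit in this cycle. Indeed, $x_n$ and $y_n$ have none, and every other gate has an argument that is transparent for it by Lemma 15.

Give weight $+1$ to the moves at a leaf $1$ and to the moves between the two children of a $\vee$. Give weight $-1$ to the moves at a leaf $0$ and to the moves between the two children of a $\wedge$. Other moves have weight $0$. The weight of a path equals its change of lane position modulo $2c$.

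Let $e(\theta)$ be the number of symbols $1$ in a formula $\theta$ minus the number of symbols $\wedge$. Each node has $c$ weighted moves, and there is one more leaf than gates. So all moves on $\theta$ have total weight $c(2e(\theta)-1)$.

Passing from $M'[1]$ to $M'[\varphi]$ increases this total by $2c(e(\varphi)-1)$. Neither formula has closed orbits, and the paths starting outside $J$ are unchanged. By symmetry, the $c/\ell$ paths starting in $J$ share the increase equally. Therefore $\delta(\varphi)=e(\varphi)-1$. This gives $\delta(x_n\vee1)=1-n$ and $\delta(y_n)=n-1$, whose sum is zero, as claimed.

Choose $n\equiv2\pmod r$ larger than every $c$, and a common multiple $N\ge2$ of all $c$. Put $X=\psi_n\wedge\psi_{n-1}^{N-1}$. Then $\pi'(X)=\pi'(\psi_n^N)=\pi'(1)$. The numbers of added islands and holes both equal $(n-1)+(N-1)(n-2)\equiv1\pmod r$. ∎

**Proposition 18.** *Adding one leaf to each of two adjacent nodes of a type preserves both membership and nonmembership in $L$.*

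*Proof.* By symmetry it suffices to treat membership. Let $\pi,M,K,E$ be as in the proof of Proposition 14, for the given adjacent nodes. Apply Lemmas 15 and 17 to $\pi$. We get $\pi(\hat X)=\pi(\hat1)$, so (5) gives
$$\pi\big(M[\hat X]\wedge M[\hat1]^{r-1}\big)=\pi(1).$$
Apply Proposition 9 and remove the hats. This gives
$$K\big[E\big[M[X]\wedge M[1]^{r-1}\big]\big]\in F_L.$$
The formula substituted into $K$ is true and flat. It adds to each of the two nodes a number of leaves congruent to $1$ modulo $r$, and multiples of $r$ can be removed. ∎

*Proof of Theorem 2.* Assume item 3. The Euler number is the number of vertices minus edges plus faces in the union of the closed black squares. It is a sum of local terms, so a deterministic scan computes it modulo $r$ and tests for blankness. This gives items 1 and 2.

Assume item 1 or item 2. By Lemmas 5 and 6, $F_L$ and its complement have bounded networks, so Proposition 18 applies.

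A leaf can now be moved from a node $u$ to a node $w$ at distance two without affecting membership. If $v$ is the node between them, add leaves at $v$ and $w$, then remove leaves at $u$ and $v$. This also preserves the Euler number.

By such moves, every nonblank type becomes one black component with $b$ empty holes, together with $a$ further discs beside it. Its Euler number is $1+a-b$. Membership is unchanged by adding $(1,1)$, $(r,0)$ or $(0,r)$ to $(a,b)$. It therefore depends only on $a-b$ modulo $r$. ∎

## 6 Plane-walking Automata and Subshifts

### 6.1 Definitions

A *plane-walking automaton* moves on a configuration of $\mathbb Z^2$ and is started from every cell. A run either reaches a rejecting state or continues forever. Following [9], an existential automaton accepts if some run from each cell continues forever, and a universal automaton accepts if all runs do. The corresponding classes of subshifts are $\Sigma_1$ and $\Pi_1$, and $\Delta_1$ is the deterministic class. In [9], letters are attached to states rather than transitions, which gives the same classes.

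**Theorem 19.** $\Delta_1\subsetneq\Sigma_1\cap\Pi_1$.

The witness is the subshift $X_{dr}$ of *disc rooms*. Each cell carries a colour and two bits. The first bit is constant along rows and the second along columns. A cell is a *wall* if either bit is set. The walls cut the plane into rectangular *rooms*, which may be infinite. We require that no room contains a checkerboard and that every finite room is a disc.

The local conditions can be checked deterministically at the start of a run, so we assume below that they hold.

### 6.2 Going Round an Island

**Proposition 20.** *The pictures that are not discs are accepted by a nondeterministic 4-way automaton.*

Thus the condition on the complement in Theorem 2 cannot be dropped. Intuitively, the automaton never knows that it has completed a lap, but it can notice that it has turned too much.

*Proof.* Accept if the picture is blank or its nonblank rows are not consecutive. Otherwise, slightly thicken the black squares. Their boundary consists of disjoint simple rectilinear polygons, called *contours*. The picture is a disc exactly when there is one contour. Orient the contours with black on the left. The automaton can follow them in either direction and count signed quarter-turns modulo $40$.

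A *crossing* is a point where a contour meets the midline of a row. The *anchor* is the first crossing of the highest nonblank row. The automaton can test whether it is at the anchor without losing its place. It checks that it is at the first crossing of its row, then scans the row above, and returns to that first crossing.

An *approach* to a crossing $e$ is one of the following walks:

- walk from the left border to $e$, if $e$ is the first crossing of its row; the *value* is $0$;
- follow the contour from the anchor, without returning to it, to some crossing, then walk right to the next crossing $e$; the *value* is the turning along the contour.

The automaton guesses an approach to some $e$, of value $a$. It follows the contour forwards from $e$ to a crossing $f$ without meeting the anchor, turning by $b$. Finally it performs in reverse an approach to $f$, of value $a'$. It accepts if $a+b-a'\equiv20\pmod{40}$.

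Suppose the picture is a disc, and let $\theta(e)$ be the turning from the anchor to $e$. A simple polygon has total turning $\pm4$. Two consecutive crossings $e,e'$ in a row are joined by a horizontal segment, which closes the contour arc between them into a simple polygon with two extra corners. Hence $|\theta(e)-\theta(e')|\le6$.

If $e$ is the first crossing of a lower row than the anchor, close the arc from the anchor to $e$ by passing to the left of the picture. This adds four corners, so $|\theta(e)|\le8$. The value of any approach to $e$ is therefore within $8$ of $\theta(e)$. Since $b=\theta(f)-\theta(e)$, we have $|a+b-a'|\le16$, and no run accepts.

Suppose there is a second contour. In a row that meets it, let $e$ be the first crossing outside the contour of the anchor. There is an approach to $e$. Use it in both directions, with five laps from $e$ to $e$ in between. Then $a+b-a'=\pm20$. ∎

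### 6.3 The Disc Rooms

*Proof of Theorem 19.* We establish three claims.

**$X_{dr}\notin\Delta_1$.** Place the pictures of Lemma 5 in one room, and leave the other rooms infinite and blank. By Lemma 6, a deterministic automaton for $X_{dr}$ would give bounded networks for the language of discs. This contradicts Proposition 14.

**$X_{dr}\in\Pi_1$.** From a corner of a room, walk along two sides to check that the room is finite. This takes forever if it is not. Then simulate the automaton of Proposition 20, rejecting if it accepts and running forever otherwise. From all other cells, loop.

**$X_{dr}\in\Sigma_1$.** A *segment* is a maximal horizontal interval of one colour in a room. Join two segments of the same colour if they lie in consecutive rows and share a column. Since there are no checkerboards, the components of this graph are the monochromatic components of the room.

In a finite room, an automaton can follow exactly the non-backtracking paths of this graph. It represents each edge by the leftmost common column, which is locally recognisable. It moves in one direction inside a segment, and leaves by an edge other than the one it arrived by.

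Call a cell a *goal* if it is white and next to a wall, or if it is the first black cell of the room in reading order. A finite room is a disc exactly when it is nonblank and each component contains a goal.

The automaton loops if started on a wall. Otherwise it chooses between two options. It may walk straight on, rejecting if it meets a wall. Or it may follow a non-backtracking path of segments. In the second case it may stop at any cell, check that this cell is a goal and that the room is nonblank, and then loop. It rejects if a check fails or if it cannot continue.

From every cell of an infinite room or of a disc, some run continues forever. In a blank finite room the graph is a path, and all runs reject.

In any other finite room, choose a component without a goal whose height is least. Suppose its graph has a circuit. A highest segment of the circuit has two neighbours on the circuit in the row below. Between them lies a cell of the other colour, which the circuit encloses. The component of this cell has smaller height.

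This enclosed component has no goal either. If it is white, it cannot touch a wall. If it is black, the enclosing white component has a black cell above its top row, and this cell comes earlier in reading order. This contradicts our choice. The chosen component is therefore a finite tree without a goal, and all runs started in it reject. ∎

## 7 Conclusion

### 7.1 Summary and open questions

Connectivity cannot be recognised by a 4-way automaton without markers, even nondeterministically. Apart from blankness, deterministic automata recognise no topological property beyond residues of the Euler number. On infinite configurations, existential and universal acceptance together do not imply deterministic acceptance.

We leave three questions open.

1. Which topological languages are accepted by nondeterministic automata? Theorem 1 gives a necessary condition, and Proposition 20 shows that the class is larger than the deterministic one. In particular, does it contain the disconnected pictures?
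2. Is $\Delta_n\neq\Sigma_n\cap\Pi_n$ at the higher levels of the hierarchy of [9]?
3. Does Theorem 7 have an analogue for automata with a bounded number of alternations?
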